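# Automatic continued fractions modulo N, and a Cobham-type theorem in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Hu proved that the Thue–Morse and period-doubling Stieltjes continued fractions are congruent modulo 4 to algebraic series. We prove that the Stieltjes continued fraction of any 2-automatic ±1 sequence that is not eventually periodic is congruent modulo $N$ to an algebraic series if and only if $N$ is a power of 2. The positive half proves the Han–Hu conjecture, and a converse to it answers a question of Wu. The negative half comes from a general transcendence theorem: in characteristic $p$, a continued fraction with $k$-automatic partial quotients is quadratic or transcendental unless $k$ is a power of $p$. The main tool is a subspace theorem in characteristic $p$ for orbits of polynomial maps.

## 1. Introduction

For a sequence of integers $\mathbf a=(a_n)_{n\ge0}$, put
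$$S_{\mathbf a}(x)=\cfrac{a_0}{1+\cfrac{a_1x}{1+\cfrac{a_2x}{1+\cdots}}}\in\mathbb Z[[x]].$$
Call $f\in\mathbb Z[[x]]$ *algebraic modulo $N$* if it is congruent modulo $N$ to a series in $\mathbb Z[[x]]$ that is algebraic over $\mathbb Q(x)$.

### Previous results

- Han and Hu [HH] proved that $S_{\mathbf a}$ is algebraic modulo 4 when $\mathbf a$ is the ±1 Thue–Morse or period-doubling sequence. They conjectured that the coefficients of these two series are 2-automatic modulo every power of 2.
- Wu [W] treated the paperfolding and Rudin–Shapiro sequences, again modulo 4. He asked which automatic ±1 sequences give a series that is algebraic modulo 4.
- In $\mathbb F_2((1/T))$, the regular continued fractions with Thue–Morse or period-doubling partial quotients are algebraic of degree 4. This is due to Bugeaud–Han [BH] and Hu–Lasjaunias [HL], following [HuH]. Over $\mathbb F_q$ with $q$ odd, [BH] shows that the Thue–Morse fraction is transcendental or of degree at least 4.
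- Hu and Kalinin [HK] recently considered partial quotients drawn from a finite set of *algebraically independent indeterminates* over $\mathbb F_p$. They proved that algebraicity then forces $p$-automaticity. This does not settle any one-variable case, since a transcendental series can have algebraic specialisations. For polynomial partial quotients the corresponding statement is false [Mk].
- Over $\mathbb R$, Bugeaud [Bu] proved that automatic continued fractions are quadratic or transcendental. His proof uses Schmidt's subspace theorem. In characteristic $p$ even Roth's theorem fails [Ma].

### New results

The first theorem determines all admissible moduli.

**Theorem 1.** *Let $N\ge2$, and let $\mathbf a$ be a 2-automatic sequence of integers prime to $N$. Then $S_{\mathbf a}$ is algebraic modulo $N$ if and only if $\mathbf a$ is eventually periodic modulo the odd part of $N$.*

*In particular, if $\mathbf a$ is a 2-automatic ±1 sequence that is not eventually periodic, then $S_{\mathbf a}$ is algebraic modulo $N$ if and only if $N$ is a power of 2.*

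It follows from the next two theorems.

**Theorem 2.** *Let $p$ be a prime and $m\ge1$. Let $\mathbf a$ be a sequence of integers prime to $p$ that is eventually periodic modulo $p$. The following are equivalent:*

1. *$\mathbf a \bmod p^m$ is $p$-automatic;*
2. *the coefficient sequence of $S_{\mathbf a} \bmod p^m$ is $p$-automatic;*
3. *$S_{\mathbf a}$ is algebraic modulo $p^m$.*

For $p=2$, every sequence of odd integers satisfies the hypothesis. So Theorem 2 proves the Han–Hu conjecture. It also answers Wu's question: a ±1 sequence gives a series algebraic modulo 4 exactly when it is 2-automatic.

Now let $\mathbb F$ be any field of characteristic $p>0$. Put $\mathcal O=\mathbb F[T]$, $K=\mathbb F(T)$ and $K_\infty=\mathbb F((1/T))$. Write $\deg$ for the degree in $T$ on $K_\infty$, with $\deg 0=-\infty$.

For real $\lambda>1$, call a sequence *$\lambda$-morphic* if it is a letter-to-letter image of an infinite fixed point of a substitution $\sigma$ on a finite alphabet, where $|\sigma^n(c)|\asymp\lambda^n$ for every letter $c$. Every $k$-automatic sequence is $k$-morphic [AS]. A fixed point of a primitive substitution is $\lambda$-morphic, with $\lambda$ its Perron eigenvalue.

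**Theorem 3.** *Let $(a_n,b_n)_{n\ge0}$ be a $\lambda$-morphic sequence with $a_n\in\mathbb F^\times$ and $b_n\in\mathcal O\setminus\mathbb F$. If $\log\lambda/\log p$ is irrational, then*
$$\alpha=\cfrac{a_0}{b_0+\cfrac{a_1}{b_1+\cdots}}\in K_\infty$$
*is quadratic or transcendental over $K$.*

Over a finite field, quadratic elements have eventually periodic regular continued fractions (Lagrange's theorem; see [Sch]). Hence we obtain the following.

**Corollary.** *Let $q$ be a power of $p$. Suppose the partial quotients of $\alpha\in\mathbb F_q((1/T))$ form a $k$-automatic sequence that is not eventually periodic. If $k$ is not a power of $p$, then $\alpha$ is transcendental.*

Thus the Thue–Morse fractions of [BH] are algebraic exactly when $q$ is even. Theorem 3 also shows that Fibonacci continued fractions are transcendental over every finite field. The restriction on $k$ cannot be dropped in any characteristic: see [BH] for $p=2$, and [MR, Al] for odd $p$.

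Theorem 3 rests on the following substitute for the subspace theorem.

**Theorem 4.** *Let $\lambda>1$ with $\log\lambda/\log p$ irrational. Let $\Phi\in\mathcal O[X_1,\dots,X_d]^d$ be a polynomial map, let $x_0\in\mathcal O^d$, and put $x_n=\Phi^n(x_0)$. Assume that the total degree of $\Phi^n$ in $X$, and the degrees in $T$ of the coordinates of $x_n$, are at most $O(\lambda^n)$.*

*Let $G\in K[X_1,\dots,X_d]^s$. Let $\ell_1,\dots,\ell_s$ be linearly independent linear forms in $s$ variables whose coefficients lie in $K_\infty$ and are algebraic over $K$. Suppose that, for some $\kappa>0$ and all large $n$,*
$$\sum_{j=1}^s\deg\ell_j(G(x_n))\le-\kappa\lambda^n .$$
*Then some proper subspace of $K^s$ contains $G(x_n)$ for all $n$ in an infinite arithmetic progression.*

Sections 2, 3, 4 and 5 prove Theorems 2, 4, 3 and 1, in that order.

## 2. Proof of Theorem 2

### 2.1. Automatic arrays

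In this section "automatic" means $p$-automatic. An array $A$ on $\mathbb N^d$ with finitely many values is automatic if its *kernel* is finite. The kernel is the set of arrays $\mathbf n\mapsto A(p^e\mathbf n+\mathbf r)$ with $e\ge0$ and $\mathbf r\in\{0,\dots,p^e-1\}^d$. We use two known theorems.

- **Christol–Salon** [CKMR, Sa]. An array over $\mathbb F_p$ is automatic if and only if its generating series is algebraic over $\mathbb F_p(x_1,\dots,x_d)$.
- **Denef–Lipshitz** [DL]. The coefficients of an algebraic series in $\mathbb Z[[x]]$ are automatic modulo every power of $p$.

Automatic arrays are closed under pointwise operations, and under adding, permuting, identifying or fixing variables. The indicator functions of $i+j=n$, $i=j$, $i=j+1$ and $i>j$ are automatic. We also need closure under summation. Put $\Lambda=\mathbb Z/p^m\mathbb Z$.

**Lemma 2.1.** *Let $A(\mathbf n,j)$ be an automatic array over $\Lambda$. Suppose that for each $\mathbf n$ it is nonzero for only finitely many $j$. Then $A^+(\mathbf n)=\sum_jA(\mathbf n,j)$ is automatic.*

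*Proof.* We have
$$A^+(p^e\mathbf n+\mathbf r)=\sum_{0\le t<p^e}\sum_jA(p^e\mathbf n+\mathbf r,\ p^ej+t).$$
So the kernel of $A^+$ lies in the finite $\Lambda$-module generated by the arrays $(A')^+$, with $A'$ in the kernel of $A$. ∎

Hence a product of automatic $\mathbb N\times\mathbb N$ matrices is automatic whenever its entries are finite sums.

Let $\mathcal R$ be the set of series $\sum_nA_nz^n$ such that each $A_n$ is a row-finite $\mathbb N\times\mathbb N$ matrix over $\Lambda$ and $(n,i,j)\mapsto A_n(i,j)$ is automatic. By Lemma 2.1, $\mathcal R$ is a ring.

### 2.2. (1) implies (2)

We use Flajolet's path interpretation [Fl]. Let $J$ be the matrix with $J(i,i+1)=1$, $J(i+1,i)=-a_{i+1}$, and all other entries zero. The entries of $\Gamma=(1-zJ)^{-1}=\sum_nJ^nz^n$ count weighted paths on $\mathbb N$.

Let $f_h(z)$ count the paths from $h$ to $h$ that stay at height at least $h$. Then
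$$f_h=\frac1{1+a_{h+1}z^2f_{h+1}}.$$
Consequently
$$S_{\mathbf a}(z^2)=a_0f_0=\sum_n\mu_nz^n,\qquad \mu_n=a_0J^n(0,0).\tag{2.1}$$

**Lemma 2.2.** *The array $J^n(i,j)\bmod p$ is automatic in $(n,i,j)$.*

*Proof.* Cut a path of minimum height $h$ at its first and last visits to $h$. Cut the initial part at its first visit to each level, and the final part at its last visit to each level. This gives
$$\sum_{i,j}\Gamma(i,j)u^iv^j=\sum_{h\ge0}(uv)^hU_hf_hV_h,\tag{2.2}$$
where
$$U_h=\sum_{i\ge h}\prod_{l=h+1}^i(-a_lzf_lu),\qquad V_h=\sum_{j\ge h}\prod_{l=h+1}^j(zf_lv).$$

Reduce modulo $p$. The series $f_h,U_h,V_h$ depend only on $(a_l)_{l>h}$, so they are eventually periodic in $h$.

For large $h$, the series $f_h$ is therefore fixed by a Möbius transformation over $\mathbb F_p[z]$. Its matrix is congruent to $\begin{pmatrix}0&1\\0&1\end{pmatrix}$ modulo $z$, so it is not scalar. Thus $f_h$ is algebraic for large $h$, and hence for all $h$.

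Next, $U_h=1-a_{h+1}zf_{h+1}u\,U_{h+1}$. Iterating over a period gives $U_h=A+BU_h$ for large $h$, with $A,B$ algebraic and $B$ divisible by $u$. So all $U_h$ are algebraic, and likewise all $V_h$.

By periodicity, (2.2) is a combination of finitely many products $U_hf_hV_h$ with coefficients rational in $uv$. It is therefore algebraic, and the Christol–Salon theorem applies. ∎

Assume (1) and work over $\Lambda$, so that $1-zJ\in\mathcal R$. Lift the coefficients of $\Gamma\bmod p$ to $\{0,\dots,p-1\}$. By Lemma 2.2 this gives an element $\Gamma_0\in\mathcal R$.

Then $E=1-(1-zJ)\Gamma_0$ lies in $\mathcal R$ and is divisible by $p$, so $E^m=0$. Since $\Gamma_0=\Gamma(1-E)$, we get
$$\Gamma=\Gamma_0(1+E+\dots+E^{m-1})\in\mathcal R.$$
Hence $(\mu_{2n})$ is automatic, which is (2).

### 2.3. (2) implies (1)

Define monic polynomials by $\pi_{-1}=0$, $\pi_0=1$ and $\pi_{j+1}=y\pi_j+a_j\pi_{j-1}$. Let $P(j,n)$ be the coefficient of $y^n$ in $\pi_j$, and let $H(i,j)=\mu_{i+j}$.

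By induction, row $0$ of $\pi_j(J)$ is the $j$-th unit vector. So the functional $y^n\mapsto\mu_n$ sends $\pi_jy^n$ to $a_0J^n(j,0)$, which vanishes for $n<j$. It follows that
$$PHP^{\mathsf T}=D=\operatorname{diag}(d_j),\qquad d_j=(-1)^ja_0a_1\cdots a_j.\tag{2.3}$$

Assume (2). Then $H\bmod p^m$ is automatic. We show by induction on $h\le m$ that $P\bmod p^h$ is automatic.

Modulo $p$, the recurrence for $\pi_j$ has eventually periodic coefficients. So $\sum_j\pi_j(y)v^j$ is rational modulo $p$, which settles $h=1$.

Suppose the claim holds for some $h<m$. Let $P_h$ be the lift of $P\bmod p^h$ with entries in $\{0,\dots,p^h-1\}$. Then $P_h=(1+Z)P$, where $Z$ is strictly lower triangular and divisible by $p^h$. The matrix $B=P_hHP_h^{\mathsf T}$ is automatic modulo $p^m$, and
$$B=(1+Z)D(1+Z)^{\mathsf T}\equiv D+ZD+DZ^{\mathsf T}\pmod{p^{h+1}}.$$
The $d_j$ are units. So for $i>j$ we have $Z(i,j)\equiv B(i,j)/B(j,j)\pmod{p^{h+1}}$. Thus $Z$ is automatic modulo $p^{h+1}$, and so is $P\equiv(1-Z)P_h$. This completes the induction.

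By (2.3), $(d_j)$ is automatic modulo $p^m$. Since $a_j=-d_j/d_{j-1}$ for $j\ge1$, we obtain (1).

### 2.4. (2) is equivalent to (3)

This part is standard. Statement (3) implies (2) by the Denef–Lipshitz theorem.

For the converse, we first lift an algebraic series $f\in\mathbb F_p[[x]]$ to an algebraic series in $\mathbb Z[[x]]$, using Furstenberg's normalisation [Fu]. The extension $\mathbb F_p((x))/\mathbb F_p(x)$ is separable. So there is a polynomial $Q(x,Y)$ with $Q(x,f)=0$ such that $Q_Y(x,f)$ has finite order $h$ at $x=0$.

Write $f=f_0+x^hg$, with $f_0$ a polynomial and $g\in x\mathbb F_p[[x]]$. By Taylor's formula, $Q_1=x^{-2h}Q(x,f_0+x^hY)$ is a polynomial with $Q_1(0,0)=0$ and $\partial_YQ_1(0,0)\ne0$. Scale it so that the latter value is $1$. Lift it to $\mathbb Z[x,Y]$, keeping these two coefficients equal to $0$ and $1$. The lift has a unique root in $x\mathbb Z[[x]]$, and that root reduces to $g$. This gives an algebraic lift of $f$.

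Now let $f\in\mathbb Z[[x]]$ be automatic modulo $p^m$. By Christol's theorem and the above, there is an algebraic $f_1\in\mathbb Z[[x]]$ with $f_1\equiv f\pmod p$. By Denef–Lipshitz, $(f-f_1)/p$ is automatic modulo $p^{m-1}$. Induction on $m$ shows that $f$ is algebraic modulo $p^m$. Theorem 2 is proved. ∎

## 3. Proof of Theorem 4

We attach to the orbit a finitely generated ring with a degree function, and show that derivatives barely increase this degree. If the theorem fails, the small vectors span a proper subspace that is stable under derivatives of very high order. This forces $\Phi$ to act so inseparably on some subfield that a power of $\lambda$ must be a power of $p$.

### 3.1. The ring of the orbit

Fix an idempotent ultrafilter $\mathcal U$ on the positive integers. One exists by the Ellis–Numakura lemma [HS]. Writing $A-m=\{n:n+m\in A\}$, idempotence means
$$A\in\mathcal U\iff\{m:A-m\in\mathcal U\}\in\mathcal U .$$
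Such an ultrafilter is nonprincipal and contains the set of multiples of every $g\ge1$. "Almost all" will refer to $\mathcal U$. Any sequence in $[-\infty,+\infty]$ satisfies
$$\lim_{m\to\mathcal U}\lim_{n\to\mathcal U}u_{n+m}=\lim_{n\to\mathcal U}u_n.\tag{3.1}$$

Let $\mathfrak p\subset K[X]$ be the prime ideal of polynomials that vanish at $x_n$ for almost all $n$. It is finitely generated, so the set $A$ of those $n$ for which $x_n$ is a zero of $\mathfrak p$ belongs to $\mathcal U$.

Choose $g$ with $A-g\in\mathcal U$. Then $P\in\mathfrak p$ implies $P\circ\Phi^g\in\mathfrak p$, so $A+g\subset A$. As $A$ contains a multiple of $g$, it contains all large multiples of $g$.

Replace $\Phi,\lambda,x_n$ by $\Phi^g,\lambda^g,x_{gn}$. Replace $\mathcal U$ by the idempotent ultrafilter $\{S:gS\in\mathcal U\}$. Now
$$P\in\mathfrak p\iff P(x_n)=0\text{ for all large }n.\tag{3.2}$$
Hence $P\mapsto P\circ\Phi$ induces an *injective* $K$-algebra endomorphism $\phi$ of $R=K[X]/\mathfrak p$. It extends to the fraction field $F$ of $R$.

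If the coordinates of $G$ are $K$-linearly dependent in $R$, the theorem follows from (3.2). **We assume they are independent and derive a contradiction.**

Let $K'/K$ be any algebraic extension. Evaluation along the orbit maps $R\otimes_KK'$ to the ultrapower of $K'$, which is a field. Expanding in a $K$-basis of $K'$ shows that this map is injective. So $R$ is geometrically integral, and in particular $F/K$ is separable.

Let $L\subset K_\infty$ be the finite extension of $K$ generated by the coefficients of the $\ell_j$. Let $\bar K\supset L$ be an algebraic closure. Put
$$B=R\otimes_KL,\qquad \tilde R=R\otimes_K\bar K,\qquad \tilde F=F\otimes_K\bar K=\operatorname{Frac}\tilde R ,$$
and extend $\phi$ linearly to these rings.

Let $R_D,B_D,\tilde R_D$ be the spaces of elements represented by polynomials of total degree at most $D$. Over $K$, $L$, $\bar K$ respectively, they have the same dimension
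$$H(D)\sim\chi D^r,\qquad r=\dim R,\quad \chi>0.$$
Below, $C$ is a sufficiently large constant. By hypothesis, $\phi^m(R_D)\subset R_{CD\lambda^m}$.

### 3.2. A degree function

A *degree function* on $B$ is a map $\mu:B\to\mathbb R\cup\{-\infty\}$ that is finite except at $0$, vanishes on $L^\times$, and satisfies
$$\mu(yy')=\mu(y)+\mu(y'),\qquad\mu(y+y')\le\max(\mu(y),\mu(y')).$$
Define
$$\nu(y)=\lim_{n\to\mathcal U}\lambda^{-n}\deg y(x_n)\qquad(y\in B).$$

**Lemma 3.1.** *The map $\nu$ is a degree function, and:*

- *(a) $\nu(y)\ge0$ for $0\ne y\in R$;*
- *(b) $|\nu(y)|\le CD$ for $0\ne y\in B_D$;*
- *(c) $\lim_{m\to\mathcal U}\lambda^{-m}\nu(\phi^my)=\nu(y)$ for $y\in B$.*

*Proof.* The algebraic rules are inherited from $\deg$. The upper bound in (b) follows from the growth of $x_n$. Part (c) is (3.1).

For (a), the values $y(x_n)\in K$ have a common denominator, and almost all of them are nonzero.

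For the lower bound in (b), put $l=[L:K]$. Multiplication by $y$ on the free $R$-module $B$ has an $l\times l$ matrix with entries in $R_D$. Its determinant is nonzero because $B$ is a domain. By Cayley–Hamilton, this determinant equals $yy'$ for some $y'\in B_{(l-1)D}$. By (a), $\nu(y)\ge-\nu(y')$, and the upper bound applies to $y'$. ∎

The elements $\ell_j(G)\in B$ are nonzero, by our independence assumption. So the numbers $c_j=\nu(\ell_j(G))$ are finite, and
$$c_1+\dots+c_s\le-\kappa.\tag{3.3}$$
In particular $B\ne L$, so $r\ge1$.

### 3.3. Derivatives

Let $z_1,\dots,z_d\in R$ be the images of the variables. Number them so that $z=(z_1,\dots,z_r)$ is a separating transcendence basis of $F/K$. By Hensel's lemma there is a unique $K$-algebra homomorphism
$$\tau:F\to F[[u_1,\dots,u_r]],\qquad\tau(y)=\sum_{i\in\mathbb N^r}\partial_i(y)u^i,$$
with $\partial_0=\mathrm{id}$ and $\tau(z)=z+u$. Extend it linearly to $\tilde F$. Write $|i|=i_1+\dots+i_r$.

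For a power $q$ of $p$, write $\tilde F^q$ for the subfield of $q$-th powers. The monomials $z^i$ with $0\le i_1,\dots,i_r<q$ form a basis of $\tilde F$ over $\tilde F^q$. In particular, an element whose first partial derivatives all vanish is a $p$-th power. More generally,
$$\partial_iy=0\ \text{ for }0<|i|\le I\quad\Longrightarrow\quad y\in\tilde F^q\ \text{ for some power }q>I\text{ of }p.\tag{3.4}$$
Indeed, suppose $y=w^q$ with $q\le I$. The coefficient of $u_h^q$ in $\tau(y)=\tau(w)^q$ is $(\partial w/\partial z_h)^q$. It vanishes for every $h$, so $w$ is again a $p$-th power.

**Lemma 3.2.** *There is a nonzero $\Delta\in R$ such that the operators $\delta_i=\Delta^{2|i|}\partial_i$ satisfy $\delta_i(R_D)\subset R_{D+C|i|}$.*

*Proof.* For $j>r$, choose a polynomial $f_j$ over $K$ with $f_j(z,z_j)=0$ and $\Delta_j=\partial_Yf_j(z,z_j)\ne0$, where $Y$ is the last variable. Put $\Delta=\prod_{j>r}\Delta_j$.

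The map $\delta(y)=\sum_i\delta_i(y)u^i$ is a ring homomorphism. So it suffices to prove $\delta_i(z_j)\in R_{1+C|i|}$ for each $j$. This is clear for $j\le r$.

For $j>r$, write $\delta(z_j)=z_j+\Delta w$ with $w(0)=0$. Expand $f_j(z+\Delta^2u,\,z_j+\Delta w)=0$ and divide by $\Delta\Delta_j$. The result is an equation
$$w=\sum_{2|a|+b\ge2}\gamma_{a,b}\,u^aw^b,$$
with finitely many coefficients $\gamma_{a,b}$, all lying in some $R_{C'}$. By induction on $|i|$, the coefficient of $u^i$ in $w$ lies in $R_{C'(2|i|-1)}$. Indeed, the term $(a,b)$ contributes degree at most
$$C'+C'(2|i|-2|a|-b)\le C'(2|i|-1).\qquad∎$$

The following estimate is the heart of the proof. The quantity $\Sigma$ used in it is, up to sign, the sum of the vanishing sequence of [BKMS]. Step 3 is modelled on the strict monotonicity of the invariant $S$ in [BJ].

**Proposition 3.3.** *For every $\varepsilon>0$ there is $\rho>0$ such that, for all $D\ge1$, $y\in B_D$ and $i\in\mathbb N^r$,*
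$$\nu(\delta_iy)\le\nu(y)+\varepsilon D+\rho|i|.$$

*Proof.* For $\rho>C^2$, put
$$\nu_\rho(y)=\max_i\bigl(\nu(\delta_iy)-\rho|i|\bigr).$$
If $y\in B_D$, then $\nu(\delta_iy)\le CD+C^2|i|$. So the terms tend to $-\infty$, and $\nu(y)\le\nu_\rho(y)\le CD$. The same bound shows that, for each fixed $y$, we have $\nu_\rho(y)=\nu(y)$ once $\rho$ is large.

Since $\delta$ is a ring homomorphism, Gauss's lemma shows that $\nu_\rho$ is a degree function. We must find $\rho$ such that $\nu_\rho\le\nu+\varepsilon D$ on $B_D$ for every $D\ge1$.

*Step 1: averages.* Let $\mu$ be a degree function and $W\subset B$ a finite-dimensional $L$-subspace. Let $\Sigma(\mu,W)$ be the minimum of $\sum_j\mu(b_j)$ over all bases $(b_j)$ of $W$. It is attained by any basis adapted to the flag of subspaces $W_\mu(t)=\{y\in W:\mu(y)\le t\}$. Consequently
$$\Sigma(\nu_\rho,W)-\Sigma(\nu,W)=\int_{\mathbb R}\dim\bigl(W_\nu(t)/W_{\nu_\rho}(t)\bigr)\,dt.$$
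The integrand does not decrease when $W$ is enlarged, so neither does this difference.

*Step 2: $\nu_\rho$ is close to $\nu$ on average.* We claim that for every $\gamma>0$ there is $\rho$ such that, for infinitely many $M$,
$$\Sigma(\nu_\rho,B_M)-\Sigma(\nu,B_M)\le\gamma MH(M).\tag{3.5}$$

Put $\beta(M)=\Sigma(\nu,B_M)/(MH(M))\in[-C,C]$ and $\beta_*=\liminf\beta(M)$. Fix an integer $D_0$ and a basis $(b_j)$ attaining $\Sigma(\nu,B_{D_0})$. Choose $\rho$ with $\nu_\rho(b_j)=\nu(b_j)$ for all $j$.

Let $q$ be a power of $p$, and put $M=q(D_0+r)$. Consider the $q^rH(D_0)$ elements
$$z^ib_j^q\in B_M,\qquad 0\le i_1,\dots,i_r<q.$$
They are linearly independent over $L$. Indeed, a relation with coefficients $e_{ij}$ reads $\sum_iz^i\bigl(\sum_je_{ij}^{1/q}b_j\bigr)^q=0$ in $\tilde F$. Each inner sum must vanish, and the $b_j$ remain independent over $\bar K$.

We have $\nu_\rho(z^ib_j^q)\le Crq+q\nu(b_j)$. Complete these elements to a basis of $B_M$, and use $\nu_\rho\le CM$ on the added elements. This gives
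$$\limsup_{q\to\infty}\frac{\Sigma(\nu_\rho,B_M)}{MH(M)}\le\theta\,\frac{Cr+D_0\beta(D_0)}{D_0+r}+C(1-\theta),\qquad\theta=\frac{H(D_0)}{\chi(D_0+r)^r}.$$
As $D_0\to\infty$ we have $\theta\to1$. So $D_0$ can be chosen to make the right side less than $\beta_*+\gamma/2$. Since $\beta(M)>\beta_*-\gamma/2$ for large $M$, the claim follows.

*Step 3: from the average to every element.* Take $\gamma=2^{-r-1}\varepsilon$ and $\rho$ as in Step 2. Let $0\ne y\in B_D$, and put $\omega=\nu_\rho(y)-\nu(y)$. Set
$$t=\lfloor M/(2D)\rfloor,\qquad W=y^tB_{\lfloor M/2\rfloor}\subset B_M.$$
On $W$ we have $\nu_\rho\ge\nu+t\omega$. By Step 1 and (3.5),
$$t\,\omega\,H(\lfloor M/2\rfloor)\le\Sigma(\nu_\rho,W)-\Sigma(\nu,W)\le\gamma MH(M)$$
for infinitely many $M$. Letting $M\to\infty$ gives $\omega\le2^{r+1}\gamma D=\varepsilon D$. ∎

### 3.4. Small vectors force inseparability

**Proposition 3.4.** *There are $y\in F\setminus K$ and $\eta>0$ such that, for almost all $m$, we have $\phi^my\in\tilde F^q$ for some power $q\ge\eta\lambda^m$ of $p$.*

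*Proof.* For $m\ge1$ and $0<t<\kappa/s$, put
$$\mathcal B(m,t)=\{Y\in R^{\oplus s}:\ \nu(\ell_j(Y))<(c_j+t)\lambda^m\text{ for all }j\}.$$
Let $E(m,t)$ be the $F$-span of this set. If $Y_1,\dots,Y_s\in\mathcal B(m,t)$, then by (3.3)
$$\nu\bigl(\det(Y_1,\dots,Y_s)\bigr)=\nu\bigl(\det(\ell_j(Y_h))_{j,h}\bigr)<(st-\kappa)\lambda^m<0.$$
By Lemma 3.1(a) the determinant is zero. Hence $\dim E(m,t)<s$.

The function $t\mapsto\lim_{m\to\mathcal U}\dim E(m,t)$ takes finitely many values. Choose $t<t'$ at which it has the same value $e$. By Lemma 3.1(c), the set
$$A'=\{m:\ \phi^mG\in\mathcal B(m,t),\ \ \dim E(m,t)=\dim E(m,t')=e\}$$
belongs to $\mathcal U$. By idempotence there is $m_0\in A'$ with $A'-m_0\in\mathcal U$.

Choose a basis $Y_1,\dots,Y_e\in\mathcal B(m_0,t)$ of $E(m_0,t)$. This proper subspace contains $\phi^{m_0}G$, whose coordinates are $K$-linearly independent. So $e\ge1$, and the subspace is not defined over $K$. Hence some ratio $y$ of two maximal minors of the matrix $(Y_1,\dots,Y_e)$ lies outside $K$.

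For almost all $m$ we have $m_0+m\in A'$. By Lemma 3.1(c), for almost all $m$ we also have $\phi^mY_h\in\mathcal B(m_0+m,t)$ for every $h$. These $e$ vectors are independent because $\phi$ is injective. So they form a basis of $E(m_0+m,t')$. Their coordinates lie in $R_{C_1\lambda^m}$, with $C_1\ge1$ independent of $m$.

Apply Proposition 3.3 with $\varepsilon=(t'-t)/(2C_1)$, and put $\eta=(t'-t)/(2\rho)$. The operators $\delta_i$ are $L$-linear, so they commute with the $\ell_j$. For $|i|\le\eta\lambda^m$ we obtain
$$\nu\bigl(\ell_j(\delta_i\phi^mY_h)\bigr)<(c_j+t)\lambda^{m_0+m}+(t'-t)\lambda^m\le(c_j+t')\lambda^{m_0+m}.$$
Thus $\delta_i\phi^mY_h\in\mathcal B(m_0+m,t')$. So $\partial_i\phi^mY_h$ lies in the $F$-span of $\phi^mY_1,\dots,\phi^mY_e$.

Let $Z$ be the matrix with columns $\phi^mY_h$. We have shown that
$$\tau(Z)\equiv Z\,U(u)$$
modulo terms of degree greater than $\eta\lambda^m$, for some $e\times e$ matrix $U(u)$ with $U(0)=1$. To this order, $\tau$ multiplies every maximal minor of $Z$ by the same unit $\det U(u)$. Therefore $\tau(\phi^my)\equiv\phi^my$. Now apply (3.4). ∎

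### 3.5. Comparison of degrees

Let $\mathcal M$ be the infinite set of $m$ given by Proposition 3.4. Let $F_0$ be the set of $w\in\tilde F$ for which there is $\eta_w>0$ with the following property: for every $m\in\mathcal M$, we have $\phi^mw\in\tilde F^q$ for some power $q\ge\eta_w\lambda^m$ of $p$. Here $q=1$ is allowed.

The fields $\tilde F^q$ are nested and $\phi$-stable. So $F_0$ is a $\phi$-stable field containing $\bar K(y)$. Also, if $w\in\tilde F$ and $w^p\in F_0$, then $w\in F_0$. As a subfield of $\tilde F$, the field $F_0$ is finitely generated over $\bar K$. Its transcendence degree $r_0$ is at least 1.

Let $d_0=[F_0:\phi F_0]<\infty$, and let $p^b$ be the inseparable degree of this extension. Then $F_0/\phi^mF_0$ has degree $d_0^m$ and inseparable degree $p^{bm}$.

*Lower bound.* One constant $\eta_0>0$ works for a finite set of generators of $F_0$. So for each $m\in\mathcal M$ there is a power $q\ge\eta_0\lambda^m$ of $p$ with
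$$\phi^mF_0\subset F_0\cap\tilde F^q=F_0^q.$$
The extension $F_0/F_0^q$ is purely inseparable of degree $q^{r_0}$. Hence $p^{bm}\ge(\eta_0\lambda^m)^{r_0}$ for infinitely many $m$, and so
$$p^b\ge\lambda^{r_0}.\tag{3.6}$$

*Upper bound.* Take transcendence bases $y_1,\dots,y_{r_0}$ of $F_0/\bar K$ and $y_{r_0+1},\dots,y_r$ of $\tilde F/F_0$. Fix $m$. Put $g_h=\phi^my_h$ for $h\le r_0$ and $g_h=y_h$ for $h>r_0$. Then $g_1,\dots,g_r$ is a transcendence basis of $\tilde F/\bar K$, and
$$d_0^m\le[F_0:\bar K(g_1,\dots,g_{r_0})]\le[\tilde F:\bar K(g_1,\dots,g_r)]=:d'.$$

Write $g_h=P_h/Q_h$ with $P_h,Q_h\in\tilde R_{D_h}$ and $D_h\ge1$. We can take $D_h=O(\lambda^m)$ for $h\le r_0$ and $D_h=O(1)$ otherwise. Choose a basis $w_1,\dots,w_{d'}$ of $\tilde F$ over $\bar K(g_1,\dots,g_r)$ inside some $\tilde R_{D'}$. The elements
$$w_j\prod_{h=1}^rP_h^{i_h}Q_h^{\lfloor M/D_h\rfloor-i_h},\qquad0\le i_h\le\lfloor M/D_h\rfloor,$$
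are linearly independent over $\bar K$ and lie in $\tilde R_{D'+rM}$. Counting them and letting $M\to\infty$ gives
$$d'\le\chi r^r\prod_hD_h=O(\lambda^{mr_0}).$$
This holds for all $m$, so
$$p^b\le d_0\le\lambda^{r_0}.\tag{3.7}$$

By (3.6) and (3.7), $\lambda^{r_0}=p^b$ with $r_0\ge1$. This contradicts the irrationality of $\log\lambda/\log p$. Theorem 4 is proved. ∎

## 4. Proof of Theorem 3

We use the approximations produced by repetitions, as in Adamczewski–Bugeaud [AB] and Bugeaud [Bu], written in matrix form.

Rescaling the $b_n$ by constants turns $\alpha$ into an infinite regular continued fraction, so $\alpha\notin K$. Suppose that $\alpha$ is algebraic of degree at least 3.

Let $\mathbf w=\sigma(\mathbf w)$ be the underlying infinite word. For a letter $c$ with image $(a,b)$, put
$$M(c)=\begin{pmatrix}0&a\\1&b\end{pmatrix},\qquad\|c\|=\deg b.$$
Extend $M$ multiplicatively and $\|\cdot\|$ additively to words. The entries of $M(W)$ have degree at most $\|W\|$, and $\det M(W)\in\mathbb F^\times$.

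### 4.1. The approximations

Let $\alpha_j$ be the tails of the continued fraction. Thus $\alpha_0=\alpha$, $\alpha_j=a_j/(b_j+\alpha_{j+1})$ and $\deg\alpha_j<0$. Put $Q(\xi)=\begin{pmatrix}\xi&1\\1&0\end{pmatrix}$.

If $W$ is the prefix of $\mathbf w$ of length $j$, then $M(W)(\alpha_j,1)^{\mathsf T}=\pi\,(\alpha,1)^{\mathsf T}$, where $\pi=\prod_{i<j}(b_i+\alpha_{i+1})$. Hence
$$Q(\alpha)^{-1}M(W)Q(\alpha_j)=\begin{pmatrix}\pi&\pi''\\0&\pi'\end{pmatrix},\tag{4.1}$$
with $\deg\pi=\|W\|$, $\deg\pi'=-\|W\|$ and $\deg\pi''\le\|W\|$.

Some letter $c$ occurs twice, so $\mathbf w$ has a prefix $UcVc$, where $U$ and $V$ may be empty. Put
$$U_n=\sigma^n(U),\quad W_n=\sigma^n(UcV),\quad u=\|U_n\|,\quad w=\|W_n\|,\quad e=\|\sigma^n(c)\|.$$
Then $w-u\ge e\gg\lambda^n$.

Both $U_n$ and $W_n$ are prefixes of $\mathbf w$ followed by $\sigma^n(c)$. Let $\xi$ and $\xi'$ be the corresponding tails. Applying the identity
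$$\frac a{b+\zeta}-\frac a{b+\zeta'}=\frac{a(\zeta'-\zeta)}{(b+\zeta)(b+\zeta')}$$
along the common block $\sigma^n(c)$ gives $\deg(\xi-\xi')\le-2e$.

Let $G_n=M(W_n)\operatorname{adj}M(U_n)$, where adj is the adjugate. For a $2\times2$ matrix $Y$, let $\ell_{ij}(Y)$ be the $(i,j)$ entry of $Q(\alpha)^{-1}YQ(\alpha)$. These are four independent linear forms with coefficients in $K(\alpha)$.

Up to a factor in $\mathbb F^\times$, the matrix $Q(\alpha)^{-1}G_nQ(\alpha)$ equals
$$\bigl[Q(\alpha)^{-1}M(W_n)Q(\xi')\bigr]\begin{pmatrix}1&0\\\xi-\xi'&1\end{pmatrix}\bigl[Q(\alpha)^{-1}M(U_n)Q(\xi)\bigr]^{-1}.$$
Multiplying out with (4.1) gives
$$\begin{aligned}\deg\ell_{11}(G_n)&=w-u,&\qquad\deg\ell_{12}(G_n)&\le w+u,\\ \deg\ell_{21}(G_n)&\le-w-u-2e,&\deg\ell_{22}(G_n)&\le u-w.\end{aligned}\tag{4.2}$$
In particular $\ell_{11}(G_n)\ne\ell_{22}(G_n)$, so $G_n$ is not scalar. We have
$$\ell_{21}(Y)=Y_{12}+(Y_{11}-Y_{22})\alpha-Y_{21}\alpha^2 .$$
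Since $\alpha$ has degree at least 3, it follows that $\ell_{21}(G_n)\ne0$.

### 4.2. Choice of linear forms

Among the $K$-subspaces of $2\times2$ matrices that contain $G_n$ for all $n$ in some infinite arithmetic progression, choose one, $\mathcal H$, of least dimension $s$. Let $n_0+g\mathbb N$ be the progression.

The restrictions of the four forms span the dual of $\mathcal H\otimes K(\alpha)$, and the restriction of $\ell_{21}$ is nonzero. Choose $s$ forms with independent restrictions as follows.

- If $s=1$, take $\ell_{21}$.
- If $s=2$, take $\ell_{21}$ and one further form.
- If $s=3$, take $\ell_{21}$, $\ell_{22}$ and one further form.
- If $s=4$, take all four.

For $s=3$ we must check that $\ell_{21}$ and $\ell_{22}$ are independent on $\mathcal H$. A nontrivial combination of them has the form $Y\mapsto(1,-\alpha)Y(v_1,v_2)^{\mathsf T}$ with $(v_1,v_2)\ne0$. Its coefficients are $v_1,v_2,-\alpha v_1,-\alpha v_2$. If it vanished on the hyperplane $\mathcal H$, it would be proportional to a form defined over $K$. That would force $\alpha\in K$.

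In each of the four cases, (4.2) shows that the degrees of the chosen forms at $G_n$ have sum at most $-2e$. This is at most $-\kappa\lambda^n$ for some $\kappa>0$.

### 4.3. Application of Theorem 4

Take a $2\times2$ matrix of variables $X_a$ for each letter $a$. For a word $W$, let $X_W$ be the corresponding product. Define
$$\Phi\bigl((X_a)_a\bigr)=(X_{\sigma(a)})_a,\qquad x_0=(M(a))_a.$$
Then $\Phi^n(X)=(X_{\sigma^n(a)})_a$ and $x_n=(M(\sigma^n(a)))_a$. So both growth conditions of Theorem 4 hold. Moreover, $G_n$ is the value at $x_n$ of the polynomial matrix $X_{UcV}\operatorname{adj}X_U$.

Choose $s$ matrix entries that serve as coordinates on $\mathcal H$, and express the chosen forms in these coordinates. Apply Theorem 4 with the map $\Phi^g$, the starting point $x_{n_0}$ and the rate $\lambda^g$. It gives a proper subspace of $\mathcal H$ that contains $G_n$ along an infinite arithmetic progression. This contradicts the minimality of $s$, and Theorem 3 is proved. ∎

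## 5. Proof of Theorem 1

Integer linear combinations of algebraic series are algebraic. So, by the Chinese remainder theorem, it suffices to treat $N=p^m$.

If $p=2$, then $\mathbf a$ is constant modulo 2 and 2-automatic modulo $2^m$. By Theorem 2, $S_{\mathbf a}$ is algebraic modulo $2^m$.

Let $p$ be odd. If $\mathbf a$ is eventually periodic modulo $p^m$, then Theorem 2 shows that $S_{\mathbf a}$ is algebraic modulo $p^m$.

Conversely, suppose that $S_{\mathbf a}$ is algebraic modulo $p^m$. Reducing a primitive integer equation shows that $S_{\mathbf a}\bmod p$ is algebraic over $\mathbb F_p(x)$. In $\mathbb F_p((1/T))$ we have
$$\alpha:=T^{-1}S_{\mathbf a}(T^{-2})=\cfrac{a_0}{T+\cfrac{a_1}{T+\cdots}}=[0;\gamma_0T,\gamma_1T,\dots],$$
where $\gamma_0=1/a_0$ and $\gamma_n=1/(a_n\gamma_{n-1})$.

By Theorem 3 with $\lambda=2$, the element $\alpha$ is quadratic. By Lagrange's theorem over $\mathbb F_p$, the sequence $(\gamma_n)$ is eventually periodic. Hence $a_n=1/(\gamma_{n-1}\gamma_n)$ is eventually periodic modulo $p$.

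Theorem 2 now applies, and shows that $\mathbf a\bmod p^m$ is $p$-automatic. It is also 2-automatic. By Cobham's theorem [Co], a sequence automatic in two multiplicatively independent bases is eventually periodic. So $\mathbf a$ is eventually periodic modulo $p^m$.

The final assertion of Theorem 1 follows because $1\not\equiv-1$ modulo an odd prime. ∎

## References

- [AB] B. Adamczewski, Y. Bugeaud, On the complexity of algebraic numbers II. Continued fractions, *Acta Math.* 195 (2005), 1–20.
- [Al] J.-P. Allouche, Sur le développement en fraction continue de certaines séries formelles, *C. R. Acad. Sci. Paris* 307 (1988), 631–633.
- [AS] J.-P. Allouche, J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.
- [BJ] H. Blum, M. Jonsson, Thresholds, valuations, and K-stability, arXiv:1706.04548.
- [BKMS] S. Boucksom, A. Küronya, C. Maclean, T. Szemberg, Vanishing sequences and Okounkov bodies, arXiv:1306.2181.
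- [Bu] Y. Bugeaud, Automatic continued fractions are transcendental or quadratic, *Ann. Sci. Éc. Norm. Supér.* 46 (2013), 1005–1022.
- [BH] Y. Bugeaud, G.-N. Han, The Thue–Morse continued fractions in characteristic 2 are algebraic, arXiv:2203.02213.
- [CKMR] G. Christol, T. Kamae, M. Mendès France, G. Rauzy, Suites algébriques, automates et substitutions, *Bull. Soc. Math. France* 108 (1980), 401–419.
- [Co] A. Cobham, On the base-dependence of sets of numbers recognizable by finite automata, *Math. Systems Theory* 3 (1969), 186–192.
- [DL] J. Denef, L. Lipshitz, Algebraic power series and diagonals, *J. Number Theory* 26 (1987), 46–67.
- [Fl] P. Flajolet, Combinatorial aspects of continued fractions, *Discrete Math.* 32 (1980), 125–161.
- [Fu] H. Furstenberg, Algebraic functions over finite fields, *J. Algebra* 7 (1967), 271–277.
- [HH] G.-N. Han, Y. Hu, On the automaticity of sequences defined by continued fractions, arXiv:1908.02384.
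- [HS] N. Hindman, D. Strauss, *Algebra in the Stone–Čech Compactification*, de Gruyter, 1998.
- [HuH] Y. Hu, G.-N. Han, On the algebraicity of Thue–Morse and period-doubling continued fractions, *Acta Arith.* 203 (2022), 353–381.
- [HK] Y. Hu, N. Kalinin, Automaticity and gap criteria for algebraic continued fractions in finite characteristics, arXiv:2612.06447.
- [HL] Y. Hu, A. Lasjaunias, Period-doubling continued fractions are algebraic in characteristic 2, *Ann. Inst. Fourier* 74 (2024), 1809–1817.
- [Ma] K. Mahler, On a theorem of Liouville in fields of positive characteristic, *Canad. J. Math.* 1 (1949), 397–400.
- [MR] W. H. Mills, D. P. Robbins, Continued fractions for certain algebraic power series, *J. Number Theory* 23 (1986), 388–404.
- [Mk] M. Mkaouar, Sur le développement en fraction continue de la série de Baum et Sweet, *Bull. Soc. Math. France* 123 (1995), 361–374.
- [Sa] O. Salon, Suites automatiques à multi-indices et algébricité, *C. R. Acad. Sci. Paris* 305 (1987), 501–504.
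- [Sch] W. M. Schmidt, On continued fractions and Diophantine approximation in power series fields, *Acta Arith.* 95 (2000), 139–166.
- [W] W. Wu, Stieltjes continued fractions related to the paperfolding sequence and Rudin–Shapiro sequence, arXiv:2001.07468.
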